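\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\LL}{\Lambda}
\newcommand{\GG}{\Gamma}
\newcommand{\dn}{\Delta_{\nu}}
\newcommand{\caD}{\mathcal D}
\newcommand{\caB}{\mathcal B}
\newcommand{\caP}{\mathcal P}
\newcommand{\bS}{\mathbb S}
\newcommand{\zZ}{\mathbb Z}
\newcommand{\lrw}{\longrightarrow}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\qd}{\mathrm q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Trivial extensions and higher preprojective algebras]{On Trivial Extensions and Higher Preprojective Algebras without Koszulity}
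\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 16G20; Secondary 16E45, 16S37}

\keywords{twisted trivial extension; higher preprojective algebra; Yoneda algebra; quadratic dual; $n$-hereditary algebra}

\begin{abstract}
In this paper, we compare the $(n+1)$-preprojective algebra $\Pi(\GG)$ of a finite dimensional bound quiver algebra $\GG$ of global dimension at most $n$ with the twisted trivial extension $\dn E(\GG)$ of its Yoneda algebra.
The quadratic part of $\Pi(\GG)$ is always the quadratic dual of $\dn E(\GG)$.
For quadratic $\GG=\LL^{!,op}$, Guo's isomorphism $\Pi(\GG)\simeq(\dn\LL)^{!,op}$ holds if and only if $E^n(\GG)$ is concentrated in internal degree $n$.
A connected $\GG\ne k$ is $n$-hereditary if and only if $\dn E(\GG)$ is the Yoneda algebra of $\Pi(\GG)$ truncated above degree $n+1$.
It follows that the trivial extension attached to a Koszul $n$-hereditary algebra is quadratic, with one exception for each $n$.
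For every $n\ge3$, we also construct algebras of global dimension $n$ which have self-injective $(n+1)$-preprojective algebra and are not $n$-representation finite.
\end{abstract}

\maketitle

\section{Introduction}

The $(n+1)$-preprojective algebra $\Pi(\GG)$ of an algebra $\GG$ of global dimension at most $n$ is a basic object of higher Auslander-Reiten theory \cite{io13,hio14}.
For $n=1$, its relation to self-injective algebras through quadratic duality goes back to Mart\'inez-Villa \cite{m96}.
Guo \cite{g20} proved for all $n$ that
\begin{equation}\label{guo}
\Pi(\LL^{!,op})\simeq(\dn\LL)^{!,op}
\end{equation}
when $\LL$ is Koszul and $n$-homogeneous and its twisted trivial extension $\dn\LL$ is quadratic. (For the statement with the last hypothesis made explicit, see \cite[Theorem 2.2]{gh22}.)

Independently, Grant and Iyama \cite[Theorem 5.2 and Theorem C]{gi20} constructed a homomorphism $\Pi(\GG)^{!,op}\to\dn(\GG^{!,op})$ for every finite dimensional Koszul algebra $\GG$ of global dimension $n$.
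They showed that it is onto if $\GG$ is $n$-hereditary, and that it is then invertible exactly when the trivial extension is quadratic.
They verified this condition for $n=1$ outside the types $A_1$ and $A_2$.
Guo and Hu \cite{gh22} treat acyclic $n$-hereditary algebras whose preprojective algebras are Koszul or almost Koszul.
In all of these results $\GG$ is Koszul.
Without Koszulity, the trivial extension is known to be Koszul dual to the \emph{derived} preprojective algebra, by work of Segal \cite{s08}, Keller \cite{k11} and Han, Liu and Wang \cite{hlw19}.

In this paper, we determine how much of this duality holds for the algebra $\Pi(\GG)$ itself.
Write $E(-)$ for the Yoneda algebra.
We show that the quadratic part of $\Pi(\GG)$ is always $(\dn E(\GG))^{!,op}$, even when $\GG$ is not graded (Theorem \ref{general}).
This gives the exact range of \eqref{guo} for quadratic $\GG=\LL^{!,op}$: it holds if and only if the single group $E^n(\GG)$ is concentrated in internal degree $n$ (Theorem \ref{mainthm}).

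These results concern the Yoneda algebra of $\Pi(\GG)$ in degrees at most $2$.
Passing to all degrees, we prove that a connected finite dimensional $\GG\neq k$ satisfies
\[
E(\Pi(\GG))/E^{>n+1}(\Pi(\GG))\simeq\dn E(\GG)
\]
if and only if it is $n$-hereditary, and that Poincar\'e duality of degree $n+1$ for the left hand side already forces this (Theorem \ref{hereditary}).
We deduce that the condition of Grant and Iyama holds for all connected Koszul $n$-hereditary algebras $\GG\ne k$ except $kA_{n+1}/\rad^2$, with $A_{n+1}$ linearly oriented (Theorem \ref{koszul}).

Iyama and Oppermann proved that $\GG$ is $n$-representation finite if and only if $\Pi(\GG)$ is self-injective and $\GG$ has the vosnex property, the latter being superfluous for $n=2$ \cite[Corollaries 3.7 and 3.8]{io13}.
We apply our results to show that it cannot be omitted for any $n\ge3$.
The same construction gives non-Koszul algebras satisfying \eqref{guo}, and shows that the truncation degree $n+1$ above is optimal (Theorem \ref{examples}).

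Section 2 fixes the notation.
In Section 3 we recover the trivial extension from the derived preprojective algebra, and in Section 4 we compare it with $E(\Pi(\GG))$.
The isomorphism \eqref{guo} is treated in Section 5 and $n$-hereditary algebras in Section 6.
The last section contains the examples.

\section{Preliminary}

Let $k$ be a field, $D=\Hom_k(-,k)$ and $n\ge1$.
Quivers are finite, and modules are left modules unless stated otherwise.
For a quiver $Q$ put $S=kQ_0=\bigoplus_ike_i$ and $\otimes=\otimes_S$.
An arrow from $i$ to $j$ lies in $e_j(kQ)e_i$.

For an $S$-bimodule $V$, let $V^\vee$ be the bimodule with $e_jV^\vee e_i=D(e_jVe_i)$.
We pair $V^\vee\otimes V^\vee$ with $V\otimes V$ factor by factor.
For a non-negatively graded algebra $C$ with $C_0=S$ and $\dim C_1<\infty$, put
\[
R_C=\Ker(C_1\otimes C_1\to C_2),\qquad C^{!,op}=T_S(C_1^\vee)/(R_C^\perp).
\]
For quadratic $C$ this is the quadratic dual used in \cite{g20}.
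We call $C$ \emph{Frobenius of degree $d$} if it is finite dimensional and has a linear form $\lambda$, supported on $C_d$, such that the bilinear form $\lambda(xy)$ is non-degenerate.
Then $C_de_i$ is one-dimensional and lies in every nonzero submodule of $Ce_i$, and likewise on the other side.

By an \emph{augmented algebra} we mean an algebra $B=kQ/I$, with $I$ contained in the square of the arrow ideal.
Let $J_B$ be the image of the arrow ideal.
The \emph{Yoneda algebra} $E(B)$ is $\bigoplus_j\Ext^j_B(S,S)$ with composition as product.
The \emph{quadratic part} of $B$ is $\qd B=kQ/(I_{(2)})$, where $I_{(2)}$ consists of the length two components of the elements of $I$.
Equivalently, $I_{(2)}$ is the kernel of $(J_B/J_B^2)^{\otimes2}\to J_B^2/J_B^3$.

If $I$ is homogeneous, $E^j(B)$ has components $E^{j,d}(B)$ of internal degrees $d\ge j$.
We call $E^j(B)$ \emph{diagonal} if it equals $E^{j,j}(B)$.
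Thus $B$ is Koszul when all $E^j(B)$ are diagonal.
The next lemma is standard, see \cite{l86,bgs96}.

\begin{lem}\label{bar}
For an augmented algebra $B$ we have $E(B)^{!,op}\simeq\qd B$.
If $I$ is homogeneous, then $\bigoplus_jE^{j,j}(B)\simeq B^{!,op}$.
\end{lem}
\begin{proof}
Put $J=J_B$ and $V=J/J^2$.
The algebra $E(B)$ is the cohomology of the dual of the bar complex $(J^{\otimes j})_j$, and up to sign its product is the tensor product of linear forms.
So $E^1(B)=V^\vee$, and an element of $V^\vee\otimes V^\vee$ is a coboundary exactly when it vanishes on $\Ker(J\otimes J\to J)$.
The image of this kernel in $V\otimes V$ is $I_{(2)}$, whence $R_{E(B)}=I_{(2)}^\perp$.
In the homogeneous case, the diagonal homology of the bar complex is $\bigcap_aV^{\otimes a}\otimes R_B\otimes V^{\otimes j-2-a}$, which is dual to $(B^{!,op})_j$.
\end{proof}

Let $L=L_0\oplus\dots\oplus L_n$ be a finite dimensional graded algebra with $L_0=S$, not necessarily generated in degree $1$.
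Let $\nu$ act on $L_j$ by $(-1)^{nj}$.
The \emph{twisted trivial extension} is $\dn L=L\oplus DL$, where $(DL)^2=0$ and
\[
(afb)(x)=f(\nu(b)xa)\qquad(a,b,x\in L,\ f\in DL).
\]
It is graded by $(\dn L)_j=L_j\oplus DL_{n+1-j}$, and its top component $DS$ has the basis $e_i^*$ dual to the $e_i$.
The form $t(a+f)=f(1)$ makes it Frobenius of degree $n+1$, and
\begin{equation}\label{trace}
t(xy)=(-1)^{|x||y|}t(yx)
\end{equation}
for homogeneous $x,y$.
If $\dn L$ is generated in degree $1$, then so is $L$, and the bimodule $DL$ is generated by $DL_n$.
Then $L_n$ is the bimodule socle of $L$, so $L$ is \emph{$n$-homogeneous}: its maximal nonzero paths all have length $n$.

In Sections 3--6, $\GG=kQ/I$ is an augmented algebra satisfying the following condition.
\begin{itemize}
\item[(H)] The ideal $I$ is admissible or homogeneous, $E(\GG)$ is finite dimensional, and $E^j(\GG)=0$ for $j>n$.
\end{itemize}
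This includes every finite dimensional bound quiver algebra of global dimension at most $n$.
It also includes the quadratic dual, possibly infinite dimensional, of every Koszul $n$-homogeneous algebra.

The minimal bimodule resolution $P$ of $\GG$ has terms $P_j=\GG\otimes K_j\otimes\GG$ for $0\le j\le n$, with $K_j=\Tor_j^\GG(S,S)$, see \cite{bk99}.
Put
\[
\Theta=\Hom_{\GG^e}(P,\GG^e)[n],\qquad U=H^0\Theta=\Ext^n_{\GG^e}(\GG,\GG^e).
\]
The derived preprojective algebra \cite{k11} is the non-positively graded dg algebra $A=T_\GG\Theta$, and the \emph{$(n+1)$-preprojective algebra} is $\Pi=\Pi(\GG)=T_\GG U=H^0A$.
We call the tensor degree the \emph{weight}.
In the presentation
\begin{equation}\label{pres}
\GG\otimes DK_{n-1}\otimes\GG\lrw\GG\otimes DK_n\otimes\GG\lrw U\lrw0,
\end{equation}
the first map has image in the radical.
So $\Pi$ is an augmented algebra with arrow space $kQ_1\oplus DK_n$.

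When $I$ is homogeneous, we shift the internal grading of $\Theta$ so that the dual of the degree $d$ part of $K_j$ has degree $n+1-d$.
If $E^n(\GG)$ is diagonal, all arrows of $\Pi$ then have degree $1$.

\section{Trivial extension of the Yoneda algebra}

Write $L=E(\GG)$ and $E(A)=\bigoplus_j\Hom_{\caD(A)}(S,S[j])$.
The following proposition is the cohomological form of the duality in \cite{s08,k11,hlw19}.
We include a proof, since we need it under (H) and with the precise sign.

\begin{pro}\label{dg}
There is an isomorphism of graded algebras $E(A)\simeq\dn L$, under which restriction along $A\to\GG$ becomes the inclusion of $L$.
If $I$ is homogeneous, $DE^{j,d}(\GG)$ corresponds to classes of internal degree $n+1-d$.
\end{pro}
\begin{proof}
All Hom spaces below are Hom complexes, and we use the Koszul sign rule.
Let $X=P\otimes_\GG S$ and $\caB=\End_\GG(X)$, so that $H^*\caB=L$.
We regard $X$ as a dg $A$-module through $A\to\GG$.
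Let $C$ be the cone of the first map in the exact sequence of dg $A$-$\GG$-bimodules
\[
0\lrw A\otimes_\GG\Theta\lrw A\lrw\GG\lrw0 .
\]
Then $\pi:\widetilde X=C\otimes_\GG X\to X$ is a quasi-isomorphism.
The module $\widetilde X$ is K-projective, being the cone of a map between modules induced from bounded complexes of projective $\GG$-modules.
Hence $E(A)=H^*\End_A(\widetilde X)$.

The map $b\mapsto1\otimes b$ is a dg algebra map $\caB\to\End_A(\widetilde X)$.
Composition with $\pi$ is a quasi-isomorphism of dg $\caB$-bimodules
\[
\End_A(\widetilde X)\lrw\Hom_A(\widetilde X,X)=\caB\oplus\Hom_\GG(\Theta[1]\otimes_\GG X,X).
\]
The sum is a sum of complexes because $\Theta$ acts on $X$ as zero.
Thus $E(A)=L\oplus M$ as an $L$-bimodule, where $L$ is the subalgebra given by restriction and $M$ is the cohomology of the second summand.
Classes in $M$ are represented by endomorphisms lowering the weight by $1$.
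Since $\widetilde X$ is generated in weights $0$ and $1$ and has no negative weights, $M^2=0$.

We have the following natural quasi-isomorphisms of dg $\caB$-bimodules:
\begin{align*}
\Hom_\GG(\Theta[1]\otimes_\GG X,X)
&\simeq\bigl(P\otimes_{\GG^e}\Hom_k(X,X)\bigr)[-n-1]\\
&\longleftarrow\bigl(P\otimes_{\GG^e}(X\otimes_kDX)\bigr)[-n-1]\\
&\lrw(DX\otimes_\GG X)[-n-1]\ \simeq\ (D\caB)[-n-1].
\end{align*}
The two isomorphisms hold because $P$ and $X$ are bounded complexes of finitely generated projectives.
The first arrow is a quasi-isomorphism because $H^*X$ is finite dimensional.
The second is one because $P\otimes_\GG X\to X$ is a homotopy equivalence of complexes of $\GG$-modules.

Evaluation at $1\in\caB$ now gives a linear form $t$ on $M$, supported in degree $n+1$.
The pairing $t(am)$ between $L$ and $M$ is perfect, and
\[
t(ma)=(-1)^{|a||m|}t(am)=t(\nu(a)m)\qquad\text{for }|a|+|m|=n+1 .
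\]
Put $f_m(x)=t(xm)$.
Then $f_{amb}(x)=t(\nu(b)xam)=f_m(\nu(b)xa)$, so $a+m\mapsto a+f_m$ is the required isomorphism.
All maps used respect the internal grading, apart from the shift by $n+1$ in $\Theta$. This gives the last assertion.
\end{proof}

\section{Yoneda algebra of the $(n+1)$-preprojective algebra}

Restriction along $A\to\Pi$ defines a homomorphism of graded algebras
\[
\Phi:E(\Pi)\lrw E(A)=\dn L,
\]
with components $\Phi^j$.
It respects internal degrees when $I$ is homogeneous.
Restriction along $\Pi\to\GG$ gives $\iota:L\to E(\Pi)$, and $\Phi\iota$ is the inclusion of $L$.

\begin{pro}\label{compare}
For $r\ge1$ the following are equivalent.
\begin{enumerate}
\item $H^{-i}A=0$ for $0<i<r$.
\item $\Phi^j$ is bijective for $j\le r$ and injective for $j=r+1$.
\end{enumerate}
In particular, $\Phi^0$ and $\Phi^1$ are always bijective, and $\Phi^2$ is always injective.
\end{pro}
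\begin{proof}
Assume (1).
Complete the counit $\varepsilon$ to a triangle
\[
K\lrw\Pi\Lot_AS\stackrel{\varepsilon}{\lrw}S\lrw K[1]
\]
in $\caD(\Pi)$.
By adjunction $E^j(A)=\Hom_{\caD(\Pi)}(\Pi\Lot_AS,S[j])$, and $\Phi$ is composition with $\varepsilon$.

Let $N=\Ker(A\to\Pi)$.
In $\caD(A)$ the map $\varepsilon$ has the section $A\Lot_AS\to\Pi\Lot_AS$, so $K\simeq N\Lot_AS[1]$ there.
The cohomology of $N$ lies in degrees $\le-r$, and $A$ is non-positively graded.
Hence the cohomology of $K$ lies in degrees $\le-r-1$, and $H^{-r-1}K=H^{-r}A\otimes_\Pi S$.
It follows that $\Hom_{\caD(\Pi)}(K,S[j])$ is zero for $j\le r$, and that for $j=r+1$ it is
\[
W_r=D(S\otimes_\Pi H^{-r}A\otimes_\Pi S).
\]
The long exact sequence of the triangle gives (2), together with an exact sequence
\begin{equation}\label{five}
E^{r+1}(\Pi)\stackrel{\Phi}{\lrw}E^{r+1}(A)\lrw W_r\lrw E^{r+2}(\Pi)\stackrel{\Phi}{\lrw}E^{r+2}(A).
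\end{equation}

Conversely, assume (2), and suppose that $H^{-s}A\ne0$ with $0<s<r$ and $s$ minimal.
Then \eqref{five} holds with $s$ in place of $r$.
As $\Phi^{s+1}$ is onto and $\Phi^{s+2}$ is injective, $W_s=0$.
Let $H$ be the nonzero component of $H^{-s}A$ of lowest weight.
Then $S\otimes_\GG H\otimes_\GG S=0$.
But $H$ is a $\GG$-bimodule, and either $J_\GG$ is nilpotent or $H$ is graded and bounded below.
This contradicts Nakayama's lemma.
\end{proof}

\section{Quadratic dual of the trivial extension}

We first obtain a form of \eqref{guo} which needs nothing beyond (H).

\begin{thm}\label{general}
For every $\GG$ satisfying {\rm(H)}, there is an isomorphism of graded algebras
\[
\qd\Pi(\GG)\simeq(\dn E(\GG))^{!,op}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{compare}, $\Phi^1\otimes\Phi^1$ is bijective and maps $R_{E(\Pi)}$ onto $R_{\dn L}$.
So $(\dn L)^{!,op}\simeq E(\Pi)^{!,op}$, which is $\qd\Pi$ by Lemma \ref{bar}.
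\end{proof}

Now let $\LL$ be quadratic and $\GG=\LL^{!,op}$.
By Lemma \ref{bar}, $\LL$ is the diagonal subalgebra of $L$.
Hence $\LL_j=0$ for $j>n$ under (H), and $\dn\LL$ is defined.

\begin{thm}\label{mainthm}
Let $\LL$ be a quadratic algebra such that $\GG=\LL^{!,op}$ satisfies {\rm(H)}.
Then
\[
\Pi(\LL^{!,op})\simeq(\dn\LL)^{!,op}
\]
as $k$-algebras if and only if $E^n(\GG)$ is diagonal.
In this case $\Pi$ is quadratic, and the two algebras are isomorphic as graded algebras.
\end{thm}
\begin{proof}
Assume that $E^n(\GG)$ is diagonal, so that $K_n$ lies in degree $n$.
The space $K_{n-1}$ lies in degrees $\ge n-1$. Let $K'$ be its part of degree $n-1$.
By minimality, the differential of $P$ maps $K_n$ into $\GG_1\otimes K'\oplus K'\otimes\GG_1$.
So the first map of \eqref{pres} sends $DK_{n-1}$ into $\GG_1\otimes DK_n\oplus DK_n\otimes\GG_1$.
As $\GG$ is quadratic, so is $\Pi$, and Theorem \ref{general} gives $\Pi\simeq(\dn L)^{!,op}$.

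Write $L=\LL\oplus L'$, where $L'$ is the ideal $\bigoplus_{d>j}E^{j,d}(\GG)$.
The linear forms vanishing on $L'$ make up a $\LL$-subbimodule of $DL$ isomorphic to $D\LL$.
Thus $\dn\LL$ is a graded subalgebra of $\dn L$.
Since $L'$ is zero in cohomological degrees $0$, $1$ and $n$, the two algebras have the same components of degrees $0$ and $1$.
They therefore have the same quadratic relations and the same quadratic dual.

Conversely, assume that $\Pi\simeq(\dn\LL)^{!,op}$ as $k$-algebras.
Then $\Pi$ is generated by nonzero orthogonal idempotents $\epsilon_i$ $(i\in Q_0)$ with sum $1$, together with $|Q_1|+\dim\LL_n$ elements each lying in some $\epsilon_j\Pi\epsilon_i$.
The ideal $J_\Pi$ contains no nonzero idempotent: the weight zero component of such an element would be an idempotent of $J_\GG$, hence zero, and an idempotent with only positive weights is zero.
So the $\epsilon_i$ map to the primitive idempotents of $S$.
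After subtracting scalar multiples of the $\epsilon_i$, the other generators lie in $J_\Pi$, and then they span $J_\Pi/J_\Pi^2$.
This space has dimension $|Q_1|+\dim E^n(\GG)$.
Hence $\dim E^n(\GG)\le\dim\LL_n=\dim E^{n,n}(\GG)$.
\end{proof}

\begin{rem}\label{short}{\em
The condition of Theorem \ref{mainthm} holds for Koszul algebras, which gives the theorem of \cite{g20}.
For $n\le3$ it is equivalent to Koszulity.
It also holds, together with (H), for \emph{every} quadratic algebra whose quiver has no path of length $n+1$, since then $E^{j,d}(\GG)=0$ unless $j\le d\le n$.
}\end{rem}

\section{$n$-hereditary algebras}

In this section $\GG$ is finite dimensional.
Let $\bS$ be the Serre functor of $\caD^b(\GG)$ and $\bS_n=\bS[-n]$.
Then $\bS_n^{-1}\simeq\Theta\otimes_\GG-$, so the weight $m$ part of $A$ is $\bS_n^{-m}\GG$.
Following \cite{hio14}, $\GG$ is \emph{$n$-hereditary} if $H^j(\bS_n^m\GG)=0$ for all $m\in\zZ$ and $j\notin n\zZ$.
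It is \emph{$n$-representation infinite} if $\bS_n^{-m}\GG$ is a module for all $m\ge0$, and \emph{$n$-representation finite} if it has an $n$-cluster tilting module.

We use two known results.
A connected algebra is $n$-hereditary if and only if it is $n$-representation finite or $n$-representation infinite \cite[Theorem 3.4]{hio14}.
In the finite case, $\Pi$ is finite dimensional and self-injective \cite[Corollary 3.4]{io13}.
The next lemma is a variant of arguments in \cite[Section 3]{hio14} and \cite[Proposition 3.6]{io13}.

\begin{lem}\label{vanish}
The following are equivalent.
\begin{enumerate}
\item $\GG$ is $n$-hereditary.
\item $H^{-i}A=0$ for $0<i<n$.
\item $\Phi^j$ is bijective for $j\le n$ and injective for $j=n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Proposition \ref{compare}.
Assume (2).
Let $\caP$ be the class of those objects $\bS_n^{-m}(\GG e_i)$, $m\ge0$, which are modules, and take $M\in\caP$.
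The cohomology of $\bS_n^{-1}M=\Theta\otimes_\GG M$ lies in degrees between $-n$ and $0$, hence by (2) in the degrees $-n$ and $0$ only.
Since $\Ext_\GG^{n+1}$ vanishes, this object is the sum of its shifted cohomology modules.
It is indecomposable, so it lies in $\caP$ or equals $N[n]$ for a module $N$.

In the second case $\bS N\simeq M$ is a module, so $\Ext^j_\GG(N,\GG)=0$ for $j>0$.
As $N$ has finite projective dimension, it is projective, and $N\in\caP$.
Thus $\bigcup_\ell\caP[n\ell]$ is closed under $\bS_n^{-1}$, which proves the required vanishing for $m\le0$.
For $m>0$ it follows from the Serre duality $H^j(\bS_n^m\GG)\simeq DH^{n-j}(\bS_n^{1-m}\GG)$.
\end{proof}

\begin{thm}\label{hereditary}
Let $\GG\ne k$ be a connected finite dimensional bound quiver algebra of global dimension at most $n$, and put $Y=E(\Pi)/E^{>n+1}(\Pi)$.
The following are equivalent.
\begin{enumerate}
\item $\GG$ is $n$-hereditary.
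\item $\Phi$ induces an isomorphism $Y\to\dn E(\GG)$.
\item $Y\simeq\dn E(\GG)$ as graded algebras.
\item $Y$ is Frobenius of degree $n+1$.
\end{enumerate}
Moreover, $\Phi$ itself is an isomorphism if and only if $\GG$ is $n$-representation infinite.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2).
By Lemma \ref{vanish}, we only need $e_i^*\in\Img\Phi$ for each $i$.
Some arrow ends or starts at $i$, so there is a nonzero $a$ in $e_iL_1$ or in $L_1e_i$.
Choose $f\in DL_1\subseteq(\dn L)_n$ with $f(a)\ne0$.
Both $a$ and $f$ lie in $\Img\Phi$, and $af$ or $fa$ is a nonzero multiple of $e_i^*$.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

(4)$\Rightarrow$(2).
Call a vertex $i$ \emph{good} if $e_i^*\in\Img\Phi$.
For such a vertex, $\Phi$ is nonzero on the lines $Y_{n+1}e_i$ and $e_iY_{n+1}$, so it is injective on $Ye_i$ and on $e_iY$.

There is a good vertex.
Indeed $L_n\ne0$, for otherwise $\Pi=\GG$ and $Y_{n+1}=0$.
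Take $0\ne p\in e_iL_n$ and $f\in DL_n\subseteq(\dn L)_1$ with $f(p)=1$.
Then $p=\Phi\iota(p)$, and $f\in\Img\Phi$ since $\Phi^1$ is bijective.
So $e_i^*=pf\in\Img\Phi$.

Let $i$ be good and $0\ne a\in e_jL_1e_i$.
By (4) there is $y\in Y_n$ with $y\,\iota(a)\ne0$.
Then $\Phi(y)a$ is a nonzero multiple of $e_i^*$.
By \eqref{trace}, $a\Phi(y)$ is a nonzero multiple of $e_j^*$, so $j$ is good.
The symmetric argument applies to $0\ne a\in e_iL_1e_j$.
As $Q$ is connected, all vertices are good, and $\Phi$ is injective on $Y$.

The image contains $L$, so it is $L\oplus M$ for a graded subbimodule $M$ of $DL$.
Let $0\ne x\in e_iL_j$.
Since the image is Frobenius and $L_{n+1}=0$, some $f\in M$ of degree $n+1-j$ has $xf\neq0$.
But $xf=f(x)e_i^*$, so $f(x)\ne0$.
The orthogonal of $M$ in $L$ is a graded $S$-subbimodule, and we have shown that it is zero.
Hence $M=DL$.

Finally, (2) implies (1) by Lemma \ref{vanish}.
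The last assertion is Proposition \ref{compare}, applied to all $r$.
\end{proof}

We return to quadratic algebras.

\begin{lem}\label{diagonal}
Let $\GG$ be quadratic and $n$-hereditary, with $E^n(\GG)$ diagonal.
Then $\GG$ is Koszul, and $E^j(\Pi)$ is diagonal for $j\le n+1$.
\end{lem}
\begin{proof}
The arrows of $\Pi$ have degree $1$, so $E^{j,d}(\Pi)=0$ for $d<j$.
Suppose that $E^{j,d}(\GG)\ne0$ with $1\le j\le n$.
By Proposition \ref{dg} and Lemma \ref{vanish}, $E^{n+1-j,\,n+1-d}(\Pi)\ne0$.
Hence $d\le j$, and $\GG$ is Koszul.
Now $E(A)$ is diagonal in every degree, and $\Phi^j$ is injective for $j\le n+1$.
\end{proof}

\begin{thm}\label{koszul}
Let $\GG\ne k$ be a connected quadratic $n$-hereditary algebra, and let $\LL=\GG^{!,op}$.
\begin{enumerate}
\item $\Pi(\GG)\simeq(\dn\LL)^{!,op}$ if and only if $\GG$ is Koszul.
\item If $\GG$ is Koszul, then $\dn\LL$ is quadratic and $\Pi(\GG)^{!,op}\simeq\dn\LL$, unless $\GG\simeq kA_{n+1}/\rad^2$ with $A_{n+1}$ linearly oriented.
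For this algebra both assertions fail.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{mainthm} and Lemma \ref{diagonal}.

For (2) we have $L=\LL$, and $\Pi=T_S(V)/(R)$ with $V=\Pi_1$ and $R\subseteq V\otimes V$.
Here subscripts refer to the internal degree.
Put $G=\Pi^{!,op}$.
By Lemmas \ref{bar} and \ref{diagonal} and Theorem \ref{hereditary}, $\Phi$ restricts to a map $G\to\dn\LL$ which is bijective in degrees $\le n+1$.
If $G_{n+2}=0$, it is an isomorphism and we are done.
Suppose that $G_{n+2}\ne0$.
Then $\Phi$ is not injective, so $\GG$ is not $n$-representation infinite.
Hence $\Pi$ is finite dimensional and self-injective.

Let $G_j^\vee=\bigcap_aV^{\otimes a}\otimes R\otimes V^{\otimes j-2-a}$ be the dual of $G_j$.
The space $G_{n+1}^\vee$ has a basis of elements $w_i\in e_iG^\vee_{n+1}e_i$, dual to the $e_i^*$.
Write $w_i=\sum_\alpha\alpha\otimes w_\alpha$, where $\alpha$ runs over the arrows of $\Pi$ ending at $i$.
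These $w_\alpha$ are linearly independent, because the pairing $e_iG_1\times G_ne_i\to ke_i^*$ is perfect.

Since $G^\vee_{n+2}\subseteq V\otimes G^\vee_{n+1}$, there are vertices $h,i$ and $0\ne x\in e_hVe_i$ with $x\otimes w_i\in G^\vee_{n+2}$.
This element lies in $R\otimes V^{\otimes n}$.
By the independence of the $w_\alpha$, we get $x\otimes\alpha\in R$ for all $\alpha$, that is, $x\Pi_1=0$.

The socle of the right module $e_h\Pi$ is simple, so it is $kx$.
It contains the component of top degree, whence $e_h\Pi=ke_h\oplus kx$.
This module is the injective hull of the simple right module at $i$.
So $\Pi e_i\simeq D(e_h\Pi)$ has dimension $2$, and $\Pi e_i=ke_i\oplus kx$.
Therefore, up to a scalar, $x$ is the only arrow starting at $i$ and the only arrow ending at $h$, and $\Pi_1x=0$.

Some arrow $y$ starts at $h$.
Otherwise $\Pi e_h$ would be simple and injective, which is impossible as an arrow ends at $h$.
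Now $y\Pi_1=kyx=0$, and the argument can be repeated with $y$ in place of $x$.
Since the quiver of $\Pi$ is finite and connected, it is an oriented cycle, and $\Pi_2=0$.
We have $U\ne0$ because $E^{n+2}(\Pi)\ne0$, so $Q$ is a proper connected subquiver containing all the vertices.
Thus $\GG\simeq kA_m/\rad^2$ with linear orientation.
Its global dimension is $m-1$, which equals $n$ because $U\ne0$.

For $\GG=kA_{n+1}/\rad^2$ we have $\LL=kA_{n+1}$.
Then $\dn\LL$ is the path algebra of an oriented cycle with $n+1$ arrows, modulo the paths of length $n+2\ge3$.
It is not quadratic, so it is not a quadratic dual.
\end{proof}

\begin{rem}{\em
By \cite[Theorem C]{gi20}, part (2) says that the homomorphism of Grant and Iyama is invertible for all these Koszul algebras but one.
For $n=1$ the excluded algebras $k$ and $kA_2$ are those excluded in \cite{gi20}.
For acyclic $\GG$, the isomorphism in (2) appears in \cite{gh22} under an almost Koszul hypothesis on $\Pi$.
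We do not classify the algebras with quadratic trivial extension outside the $n$-hereditary case. The next section shows that there are others.
}\end{rem}

\section{Beilinson algebras of quadratic Frobenius algebras}

We use the Beilinson algebra and the twisted quasi-Veronese algebra, as in \cite{c09,mm11}.
Let $B$ be a quadratic algebra and $\sigma$ a graded automorphism, which may permute the vertices.
For $m\ge0$, let $B_{[m]}$ be the space of matrices $(x_{qp})_{0\le p,q\le n}$ with $x_{qp}\in B_{q-p+m(n+1)}$.
Put
\[
B^{[\sigma]}=\bigoplus_{m\ge0}B_{[m]},\qquad x*y=x\,\sigma^m(y)\quad\text{for }x\in B_{[m]},
\]
and grade this algebra by the degrees of the entries.
The subalgebra $\nabla B=B_{[0]}$ is the \emph{Beilinson algebra}.

\begin{lem}\label{cover}
\begin{enumerate}
\item $B^{[\sigma]}$ and $\nabla B$ are quadratic. If $B$ is finite dimensional and self-injective, so is $B^{[\sigma]}$.
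\item $E^{j,d}(B^{[\sigma]})\ne0$ if and only if $E^{j,d}(B)\ne0$. For $d\le n$ this is also equivalent to $E^{j,d}(\nabla B)\ne0$.
\item $(B^{[\sigma]})^{!,op}\simeq(B^{!,op})^{[\sigma']}$ and $(\nabla B)^{!,op}\simeq\nabla(B^{!,op})$, where $\sigma'$ is contragredient to $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Graded $B$-modules are the representations of the covering category, which has objects $(i,d)$, $d\in\zZ$, and morphism spaces $e_jB_{d'-d}e_i$.
The covering category of $B^{[\sigma]}$ has objects $(i,p,d)$ with $0\le p\le n$.
It is the disjoint union of $n+1$ full subcategories, according to the residue $c$ of $p-d$ modulo $n+1$.
In each of them define $m(d)$ by $d+c=m(d)(n+1)+p$.
Sending a morphism with entry $x$ and target in degree $d'$ to $\sigma^{-m(d')}(x)$ gives an isomorphism onto the covering category of $B$.
This proves (1) and (2) for $B^{[\sigma]}$.
The algebra $\nabla B$ is given by the objects $(i,d)$ with $0\le d\le n$, and the minimal resolutions of its simple modules are obtained by restriction to these objects.
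This proves the rest of (1) and (2).

The degree one part of $B^{[\sigma]}$ consists of $n+1$ copies of $B_1$.
The maps $x\otimes y\mapsto x\otimes\sigma^m(y)$, for $x\in B_{[m]}$, identify its tensor square with $n+1$ copies of $B_1\otimes B_1$, and its relations with $n+1$ copies of $R_B$.
The same holds for $B^{!,op}$ and $\sigma'$, compatibly with the pairings. This gives (3).
\end{proof}

\begin{pro}\label{beilinson}
Let $F$ be quadratic and Frobenius of degree $n+1$, and put $\LL=\nabla F$ and $\GG=\LL^{!,op}$.
Then $\LL$ is $n$-homogeneous, $\dn\LL$ is quadratic, $\GG$ is finite dimensional of global dimension $n$, and
\[
\Pi(\GG)\simeq(\dn\LL)^{!,op}\simeq(F^{!,op})^{[\sigma']}
\]
as graded algebras, for some graded automorphism $\sigma'$.
\end{pro}
\begin{proof}
Let $\lambda$ be the Frobenius form, and let $\eta$ be the graded automorphism with $\lambda(uv)=\lambda(\eta(v)u)$.
Put $\sigma=\eta^{-1}\nu$, where $\nu$ acts on $F_j$ by $(-1)^{nj}$.
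We have $F_{[m]}=0$ for $m\ge2$.
The formula $f_y(x)=\lambda\tr(xy)$ defines a bijection $y\mapsto f_y$ from $F_{[1]}$ to $D\LL$, and for $a,b\in\LL$,
\[
f_{a*y*b}(x)=\lambda\tr(xay\sigma(b))=\lambda\tr(\nu(b)xay)=f_y(\nu(b)xa).
\]
So $\dn\LL\simeq F^{[\sigma]}$ as graded algebras.
This algebra is quadratic, and therefore $\LL$ is $n$-homogeneous.
The quiver of $\LL$ has no path of length $n+1$, and $\LL_n\ne0$.
The remaining assertions follow from Remark \ref{short}, Theorem \ref{mainthm} and Lemma \ref{cover}.
\end{proof}

For $m\ge3$, let $F(m)$ be the classical preprojective algebra of type $A_m$, and put $Z(m)=F(m)^{!,op}$.
We need the following facts from \cite{bbk02}.
The quadratic algebras $F(m)$ and $Z(m)$ are Frobenius of degrees $m-1$ and $2$, respectively.
Moreover $Z(m)$ is $(2,m-1)$-Koszul, so $E^j(Z(m))$ is diagonal for $j\le m-1$, and $E^{m,m+1}(Z(m))\ne0$.

The tensor product over $k$ of two quadratic algebras is quadratic, and its quadratic dual is the skew tensor product $\widehat\otimes$ of the duals.
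For either product, the tensor product of Frobenius forms is a Frobenius form, and the tensor product of minimal resolutions is a minimal resolution.
In particular $E(B\widehat\otimes B')\simeq E(B)\otimes_kE(B')$ as bigraded spaces for the algebras used below.

\begin{thm}\label{examples}
Let $k$ be any field.
\begin{enumerate}
\item For every $n\ge3$, there is a connected finite dimensional algebra $\GG$ of global dimension $n$ which is not $n$-representation finite, although $\Pi(\GG)$ is finite dimensional and self-injective.
\item For every $n\ge4$, there is a quadratic $n$-homogeneous algebra $\LL$ which is not Koszul, such that $\dn\LL$ is quadratic and \eqref{guo} holds.
\item For every $n\ge2$, there is a connected finite dimensional Koszul algebra $\GG$ of global dimension $n$ which is not $n$-hereditary, although $\Phi^j$ is bijective for all $j\le n$.
\end{enumerate}
\end{thm}
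\begin{proof}
All our constructions are compatible with finite products of algebras.
Every block of an algebra $\GG$ from Proposition \ref{beilinson} has global dimension $n$, since $\LL$ is $n$-homogeneous.
So connectedness can be arranged at the end, by passing to a block which is not $n$-hereditary.

For $n\ge3$, apply Proposition \ref{beilinson} to $F=F(3)\otimes_kF(n)$, which is Frobenius of degree $2+(n-1)$.
Its dual $Z(3)\widehat\otimes Z(n)$ is Frobenius and has $E^{3,4}\ne0$.
By Lemma \ref{cover}, $\Pi$ is finite dimensional and self-injective, and $E^{3,4}(\Pi)\ne0$.
By Lemma \ref{diagonal}, $\GG$ is not $n$-hereditary. This proves (1).
If $n\ge4$, Lemma \ref{cover} also gives $E^{3,4}(\GG)\ne0$.
So $\GG$ is not Koszul, and neither is $\LL$. This proves (2).

For (3), take $F=F(n+1)\otimes_kk[x]/(x^2)$, whose dual is $Z(n+1)\widehat\otimes k[y]$.
By Lemma \ref{cover}, $E^j(\Pi)$ and $E^j(\GG)$ are diagonal for $j\le n$, while $E^{n+1,n+2}(\Pi)\ne0$.
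So $\GG$ is Koszul, and it is not $n$-hereditary by Lemma \ref{diagonal}.
The diagonal subalgebra of $E(\Pi)$ is $\Pi^{!,op}\simeq\dn\LL$.
Since $\Phi^1$ is bijective and $\dn\LL$ is generated in degree $1$, $\Phi$ maps this subalgebra onto $\dn\LL$, hence bijectively by dimension.
Thus $\Phi^j$ is bijective for $j\le n$.
\end{proof}

\end{document}
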